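\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\z}{\zeta}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Exponential Stability of Second Order Port-Hamiltonian Systems
by Time Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short and elementary proof of the Augner--Jacob exponential stability
theorem for second order port-Hamiltonian systems is given. It rests on the
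fact that the derivative of a bounded function has time average zero, and it
needs no spectral stability criterion, no compactness and no smallness of the
coefficients. The argument also covers hybrid systems. For static feedback it
shows that one of the three boundary terms in the hypothesis can be omitted.
\end{abstract}

\section{Introduction}

The Schr\"odinger equation and the Euler--Bernoulli beam equation are both
\emph{port-Hamiltonian systems} of second order,
\begin{equation}\label{eq:pde}
 \frac{\partial x}{\partial t}
 = P_2\frac{\partial^2(\Ham x)}{\partial\z^2}
 + P_1\frac{\partial(\Ham x)}{\partial\z} + P_0\Ham x,
 \qquad t\ge0,\ \z\in(0,1).
\end{equation}
The main stability result of Augner and Jacob \cite[Proposition 2.14]{AJ}
concerns Lipschitz continuous $\Ham$. It says that the energy decays
exponentially as soon as its rate of dissipation controls $(\Ham x)(0)$,
$(\Ham x)'(0)$ and one of $(\Ham x)(1)$, $(\Ham x)'(1)$. Our purpose is to
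give a simpler proof of this theorem in its full generality. (Statement
numbers for \cite{AJ} refer to the arXiv version.)

We know of two earlier approaches. The proof in \cite{AJ}, see also the thesis
\cite{Thesis}, works in the frequency domain. It uses compactness of the
resolvent to exclude spectrum on the imaginary axis. It then bounds the
resolvent at high frequencies by combining two multiplier identities with
interpolation estimates for the traces, and it returns to the time domain by
the Gearhart--Pr\"uss theorem (for a short proof of which see \cite{DS}).
The second approach, due to Augner \cite[Lemma 8.1]{Augner}, adapts the
Lyapunov technique of Chen, Delfour, Krall and Payre \cite{CDKP}. It is more
direct, but it requires a smallness condition on $\Ham'$, $P_1$ and $P_0$ and
so does not give the whole theorem. Such a condition is still imposed in the
recent work \cite[Assumption 4.1]{EJP}.

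The observation behind our proof is that the lower order terms in a Lyapunov
computation need not be absorbed, because their time averages vanish.
Integrating \eqref{eq:pde} in space, starting from $\z=0$, defines a Volterra
operator $R$. Up to dissipated boundary terms, $R$ acts on $u=\Ham x$ as
integration in \emph{time}. One integration by parts in time then shows that
the averages of $\norm{R^ku}^2$ form a log-convex sequence. This sequence
decays faster than geometrically, so it vanishes for $k\ge1$. A single
multiplier identity now finishes the proof. Apart from calculus and linear
ordinary differential equations, the only result quoted is the Lumer--Phillips
theorem, and it serves only to produce the semigroup.

Several ingredients are borrowed. The multiplier is a variant of those in
\cite{CDKP,Augner}, and a steep weight vanishing at $\z=1$ is used in
\cite{AJ}. The log-convexity inequality is a time-averaged form of the
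classical inequality $\norm{g'}^2\le\norm{g}\,\norm{g''}$ in $L_2(\R)$, see
\cite{HLP}, and chains of mixed terms like ours are familiar from
hypocoercivity \cite{Villani}. What we add is the combination of this
inequality with the Volterra property. It does the job usually done by a
compactness--uniqueness argument as in \cite{BLR}.

Section \ref{sec:phs} deals with static boundary conditions. The complete
proof of the theorem occupies Subsections
\ref{sec:generation}--\ref{sec:second}, and the rest of the article consists
of supplements. Subsection \ref{sec:oneend} removes the hypothesis at $\z=1$.
Section \ref{sec:hybrid} derives the counterparts of the theorem for
finite-dimensional controllers. Section \ref{sec:example} corrects an example
in \cite{AJ} according to which the hypothesis at $\z=1$ could not be removed.
We do not treat the results of \cite{AJ} on other orders, on anti-diagonal
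systems or on abstract dissipation functionals.

\section{Infinite-dimensional Port-Hamiltonian Systems}\label{sec:phs}

The setting is that of \cite{AJ}. The matrices $P_0,P_1,P_2\in\C^{d\times d}$
satisfy $P_1^*=P_1$ and $P_2^*=-P_2$, and $P_2$ is invertible. The density
$\Ham\in W^1_\infty(0,1;\C^{d\times d})$ is self-adjoint and uniformly
positive definite, so $K:=\Ham^{-1}$ has the same properties. We write
$\ip{g}{h}=\int_0^1g^*h\,d\z$ and $\norm{\cdot}$ for the inner product and the
norm of $L_2=L_2(0,1;\C^d)$, and $H^k=H^k(0,1;\C^d)$. The state space $X$ is
$L_2$ with the equivalent inner product $\ip{g}{h}_\Ham=\ip{g}{\Ham h}$.
Primes and dots are derivatives in $\z$ and $t$. Throughout,
\[
 u:=\Ham x,\qquad Lu:=P_2u''+P_1u'+P_0u,\qquad
 \Phi(u):=(u(1),u'(1),u(0),u'(0)).
\]
Given $W\in\C^{2d\times4d}$ of full rank, let
\[
 Ax=Lu,\qquad D(A)=\{x\in X:\ u\in H^2,\ W\Phi(u)=0\}.
\]
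The boundary port variables of \cite{AJ} are an invertible linear image of
$\Phi(u)$, so they lead to the same class of operators. By a \emph{classical
solution} of \eqref{eq:pde} we mean a function $x\in C^1(\R_+;X)$ with
$u\in C(\R_+;H^2)$ and $\dot x=Lu$. No boundary condition is part of this
notion.

\subsection{Generation of Contraction Semigroups}\label{sec:generation}

By the Lumer--Phillips theorem, a dissipative operator $B$ on a Hilbert space
for which $I-B$ is surjective is densely defined and generates a contraction
$C_0$-semigroup \cite[Theorem II.3.15 and Corollary II.3.20]{EN}. The next
lemma is known \cite{LZM,AJ}. We include a proof by counting dimensions,
compare \cite[Section 3]{Augner}.

\begin{lemma}\label{lem:generation}
If $A$ is dissipative, then it generates a contraction $C_0$-semigroup
$(T(t))_{t\ge0}$, and $T(\cdot)y$ is a classical solution for every
$y\in D(A)$.
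\end{lemma}

\begin{proof}
For $g\in X$ the solutions $u\in H^2$ of the ordinary differential equation
$Ku-Lu=g$ form an affine space $u_g+\mathcal N$. Here $u_g$ has zero Cauchy
data at $\z=0$ and depends boundedly on $g$, and $\dim\mathcal N=2d$. The map
$W\Phi:\mathcal N\to\C^{2d}$ is injective, because $Ax=x$ forces $x=0$ by
dissipativity. Hence it is bijective. Thus $x-Ax=g$ has a unique solution, and
$g\mapsto\Ham x$ is bounded from $X$ to $H^2$. The first fact gives the
semigroup. The second gives continuity of $\Ham T(\cdot)y$ in $H^2$.
\end{proof}

\subsection{Time Averages}\label{sec:averages}

Put $b:=(\abs{u(0)}^2+\abs{u'(0)}^2)^{1/2}$. Arguments such as $0$ and $1$ in
$u(0)$ and $u(1)$ always refer to the space variable.

\begin{definition}
A sequence $(x_n)_{n\ge1}$ of classical solutions is \emph{admissible} if
\[
 \sup_{n,t}\norm{x_n(t)}<\infty
 \qquad\text{and}\qquad
 \sup_n\int_0^\infty b_n(t)^2\,dt<\infty .
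\]
For scalar quantities $F=F_n(t)$ and $G=G_n(t)$ we write
\[
 F\approx G\qquad\text{if}\qquad
 \frac1n\int_0^n\bigl(F_n(t)-G_n(t)\bigr)\,dt
 \xrightarrow{n\to\infty}0 .
\]
\end{definition}

Fix an admissible sequence. We drop $n$ and $t$ from the notation, and all
bounds and $O$-terms are uniform in both. There are two rules of computation,
the second being a consequence of the Cauchy--Schwarz inequality.
\begin{itemize}
\item[(a)] If $F$ is bounded and continuously differentiable in $t$, then
 $\dot F\approx0$.
\item[(b)] If $G\ge0$, $G^2\approx0$ and $F=O(G)$, then $F\approx0$. This
 applies to $G=b$.
\end{itemize}

For $v\in L_2$ define $Rv\in H^2$ by
\[
 L(Rv)=Kv,\qquad (Rv)(0)=(Rv)'(0)=0 .
\]
By variation of constants, $R:L_2\to H^2$ is bounded and
$\abs{(Rv)(\z)}\le c\int_0^\z\abs{v}$. Hence $\abs{R^kv}$ is dominated by the
convolution of $\abs v$ with $c^k\z^{k-1}/(k-1)!$, and
\begin{equation}\label{eq:volterra}
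 \norm{R^kv}\le\frac{c^k}{k!}\norm{v}.
\end{equation}
Set $w:=Ru\in C^1(\R_+;H^2)$. Since $L\dot w=K\dot u=Lu$, the function
$h=u-\dot w$ solves $Lh=0$ with Cauchy data $u(0),u'(0)$. Therefore
\begin{equation}\label{eq:primitive}
 \norm{w}_{H^2}=O(1),\qquad \norm{\dot w-u}_{H^2}=O(b).
\end{equation}

\begin{lemma}\label{lem:lower}
For every admissible sequence, $\norm{w}_{H^1}^2\approx0$.
\end{lemma}

\begin{proof}
For each $k\ge1$, \eqref{eq:primitive} gives
$\frac{d}{dt}R^ku=R^{k-1}u+O(b)$ in $L_2$. By (a) and (b),
\[
 0\approx\frac{d}{dt}\ip{R^ku}{R^{k+1}u}
 \approx\ip{R^{k-1}u}{R^{k+1}u}+\norm{R^ku}^2 .
\]
By the Cauchy--Schwarz inequality, the finite numbers
$m_k:=\limsup_n\frac1n\int_0^n\norm{R^ku}^2dt$ thus satisfy
\[
 m_k^2\le m_{k-1}m_{k+1},\qquad k\ge1 .
\]
If $m_1>0$, then all $m_k$ are positive and the quotients $m_{k+1}/m_k$ are
nondecreasing, so $m_k\ge(m_1/m_0)^km_0$. But $m_k\le(c^k/k!)^2m_0$ by
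\eqref{eq:volterra}. Hence $m_1=0$, that is, $\norm w^2\approx0$.

Comparing $w'$ with a difference quotient of step $\delta\le\frac12$, taken
forward on $(0,\frac12)$ and backward on $(\frac12,1)$, gives
$\norm{w'}\le3\delta^{-1}\norm{w}+\delta^{1/2}\norm{w''}$. Since $\norm{w''}$
is bounded and $\delta$ is arbitrarily small, $\norm{w'}^2\approx0$ as well.
\end{proof}

\subsection{Exponential Stability of Second Order Systems}\label{sec:second}

The following is Proposition 2.14 of \cite{AJ}.

\begin{theorem}\label{thm:main}
Let $j\in\{0,1\}$ and
\begin{equation}\label{eq:f}
 f(x):=\abs{(\Ham x)(0)}^2+\abs{(\Ham x)'(0)}^2+\abs{(\Ham x)^{(j)}(1)}^2 .
\end{equation}
Suppose that $\Re\ip{Ax}{x}_\Ham\le-\kappa f(x)$ for some $\kappa>0$ and all
$x\in D(A)$. Then $A$ generates a contraction $C_0$-semigroup which is
exponentially stable, i.e.\ $\norm{T(t)}\le Ce^{-\omega t}$ for some
$C,\omega>0$ and all $t\ge0$.
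\end{theorem}

The reflection $\z\mapsto1-\z$ gives the same result with the endpoints
exchanged. The proof uses one multiplier computation.

\begin{lemma}\label{lem:multiplier}
An admissible sequence satisfies $\norm u^2\approx0$ provided that
\begin{equation}\label{eq:flux}
 u(1)^*P_2w'(1)\approx0 .
\end{equation}
Condition \eqref{eq:flux} holds if $\abs{u(1)}^2\approx0$ or
$\abs{u'(1)}^2\approx0$.
\end{lemma}

\begin{proof}
Let $q(\z)=e^{\lambda(1-\z)}-1$, with $\lambda>0$ to be chosen. We
differentiate the bounded quantity $\Re\ip{qw'}{P_2w''}$ and integrate by
parts in the term containing $\dot w''$. As $w'(0)=0$, $q(1)=0$ and
$P_2^*=-P_2$, we get
\[
 0\approx\frac{d}{dt}\Re\ip{qw'}{P_2w''}
 =\Re\ip{\dot w'}{2qP_2w''+q'P_2w'}
 \approx\Re\ip{u'}{2qKu+z}.
\]
The last step uses \eqref{eq:primitive} and $Lw=Ku$, with
$z:=(q'P_2-2qP_1)w'-2qP_0w$. We have $z(0)=0$, $z(1)=-\lambda P_2w'(1)$ and,
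again by $Lw=Ku$,
\[
 z'=(q'I-2qP_1P_2^{-1})Ku+O(\norm w_{H^1})\qquad\text{in }L_2 .
\]
Integration by parts gives
\[
 \Re\ip{u'}{2qKu+z}
 =\Re u(1)^*z(1)-q(0)\,u(0)^*K(0)u(0)-\Re\ip{u}{(qK)'u+z'} .
\]
On the right, the first term is $\approx0$ by \eqref{eq:flux} and the second
is $O(b^2)$, hence also $\approx0$. The remainder in $z'$ can be dropped by
Lemma \ref{lem:lower} and (b). What is left is
\[
 \Re\ip{u}{(-2q'K+qM)u}\approx0,\qquad M:=2P_1P_2^{-1}K-K' .
\]
Choose $\lambda$ with $2\lambda K\ge(1+\norm M_{L_\infty})I$. Since
$-q'=\lambda(q+1)$ and $q\ge0$, the left-hand side is then at least
$\norm u^2$. So $\norm u^2\approx0$.

If $\abs{u(1)}^2\approx0$, then \eqref{eq:flux} follows from (b), because the
boundary values of $w$ and $w'$ are bounded. If $\abs{u'(1)}^2\approx0$, then
\[
 0\approx\frac{d}{dt}\,w(1)^*P_2w'(1)
 \approx u(1)^*P_2w'(1)+w(1)^*P_2u'(1)\approx u(1)^*P_2w'(1).
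 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:generation} provides the contraction semigroup. Choose
$y_n\in D(A)$ with $\norm{y_n}_\Ham=1$ and
$\norm{T(n)y_n}_\Ham\ge\frac12\norm{T(n)}$, and let $x_n=T(\cdot)y_n$.
Integrating $\frac{d}{dt}\norm{x_n}_\Ham^2\le-2\kappa f(x_n)$ gives
$\int_0^\infty f(x_n)\,dt\le1/(2\kappa)$. So $(x_n)$ is admissible and
$\abs{u^{(j)}(1)}^2\approx0$. By contractivity and Lemma
\ref{lem:multiplier},
\begin{equation}\label{eq:end}
 \frac14\norm{T(n)}^2\le\frac1n\int_0^n\norm{x_n(t)}_\Ham^2\,dt
 \xrightarrow{n\to\infty}0 .
\end{equation}
Thus $\norm{T(n)}<1$ for some $n$, and the semigroup law yields exponential
decay.
\end{proof}

\subsection{Dissipation at One End}\label{sec:oneend}

The third term in \eqref{eq:f} was used only to verify \eqref{eq:flux}. In
fact the boundary conditions of a dissipative $A$ already imply
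\eqref{eq:flux}.

\begin{proposition}\label{prop:oneend}
Theorem \ref{thm:main} remains true with
$f(x)=\abs{(\Ham x)(0)}^2+\abs{(\Ham x)'(0)}^2$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $\C^d$ whose kernel is the subspace
\[
 E:=\{P_2v'(1):\ Kv\in D(A),\ v(0)=v'(0)=v(1)=0\}.
\]
We claim that there is a matrix $\Theta$ such that
\begin{equation}\label{eq:robin}
 \Pi u(1)=u(1),\qquad \Pi P_2u'(1)=\Theta u(1)+O(b),\qquad x\in D(A).
\end{equation}
The linear map $x\mapsto\Pi P_2u'(1)$ on $D(A)$ vanishes whenever $u(0)$,
$u'(0)$ and $u(1)$ do. It is therefore a linear function of these three
vectors, which gives the second relation. For the first, let
$\varphi=P_2v'(1)\in E$ with $v$ as in the definition of $E$. Multiplying $v$
by cut-off functions equal to $1$ near $\z=1$, we obtain $v_k\in H^2$ with
$\Phi(v_k)=\Phi(v)$ and $\norm{v_k}\to0$. Apply the identity
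\[
 \Re\ip{g}{Lg}=\Bigl[\Re g^*P_2g'+\tfrac12g^*P_1g\Bigr]_0^1+\Re\ip{g}{P_0g},
 \qquad g\in H^2,
\]
to $g=u+v_k$ and to $g=u$. Since $K(u+v_k)\in D(A)$, dissipativity gives
\[
 0\ge\lim_{k\to\infty}\Re\ip{u+v_k}{L(u+v_k)}
 =\Re\ip{u}{Lu}+\Re u(1)^*\varphi .
\]
As $\varphi$ ranges over a subspace, $u(1)\perp E$. This proves
\eqref{eq:robin}.

The sequence $(x_n)$ from the proof of Theorem \ref{thm:main} is still
admissible, so it suffices to check \eqref{eq:flux}. We use \eqref{eq:robin}
and apply (a) and \eqref{eq:primitive}, first to $w(1)^*\Pi P_2w'(1)$ and then
to $\ip{w}{\Theta w'}$:
\begin{align*}
 u(1)^*P_2w'(1)
 &\approx-w(1)^*\Pi P_2u'(1)\approx-w(1)^*\Theta u(1)\\
 &=-\ip{w'}{\Theta u}-\ip{w}{\Theta u'}
 \approx-\ip{w'}{\Theta u}+\ip{u}{\Theta w'} .
\end{align*}
The last expression is $O(\norm{w'})$, hence $\approx0$ by Lemma
\ref{lem:lower}.
\end{proof}

\section{Hybrid Systems}\label{sec:hybrid}

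Lemmas \ref{lem:lower} and \ref{lem:multiplier} involve no boundary
conditions, so they also apply to dynamic feedback. As in
\cite[Section 3]{AJ}, let the input
$\mathcal Bx=(\mathcal B_1x,\mathcal B_2x)\in\C^{2d}$ and the output
$\mathcal C_1x$ be linear functions of $\Phi(\Ham x)$. Let $A_c,B_c,C_c,D_c$
be the matrices of a controller whose finite-dimensional state space $\Xi$
carries the inner product $\xi^*Q_c\eta$, where $Q_c>0$. The closed loop
operator on $X\times\Xi$ is
\begin{align*}
 \A(x,\xi)&=(Lu,\ A_c\xi+B_c\mathcal C_1x),\\
 D(\A)&=\{(x,\xi):\ u\in H^2,\
 \mathcal B_1x=-C_c\xi-D_c\mathcal C_1x,\ \mathcal B_2x=0\}.
\end{align*}

\begin{theorem}\label{thm:hybrid}
Let all eigenvalues of $A_c$ have negative real part, let $f$ be given by
\eqref{eq:f}, and let $\kappa,\sigma>0$. Suppose that one of the following
holds on $D(\A)$.
\begin{enumerate}
\item $\Re\ip{\A(x,\xi)}{(x,\xi)}_{X\times\Xi}\le-\kappa f(x)$.
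\item $\Re\ip{\A(x,\xi)}{(x,\xi)}_{X\times\Xi}\le-\sigma\abs{\mathcal C_1x}^2$
 and $\abs{\mathcal Bx}^2+\abs{\mathcal C_1x}^2\ge\kappa f(x)$.
\end{enumerate}
Then $\A$ generates an exponentially stable contraction $C_0$-semigroup.
\end{theorem}

Case 1 is \cite[Proposition 3.5]{AJ} for this $f$. Case 2 contains
\cite[Corollary 3.11(2)]{AJ} on strictly input passive controllers. There one
has $\Re\ip{Lu}{u}\le\Re(\mathcal B_1x)^*\mathcal C_1x$ whenever
$\mathcal B_2x=0$, together with $\Re\xi^*Q_cA_c\xi\le0$, $C_c=B_c^*Q_c$ and
$D_c\ge\sigma I$. These add up to the first inequality of case 2.

\begin{proof}
Since $I-A_c$ is invertible, the second component of the equation
$(I-\A)(x,\xi)=(g,\gamma)$ determines $\xi$ in terms of $x$ and $\gamma$. We
are again left with $2d$ linear conditions on an affine space of dimension
$2d$, so the proof of Lemma \ref{lem:generation} applies to $\A$.

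Choose orbits $(x_n,\xi_n)$ as in the proof of Theorem \ref{thm:main}. In
case 1, $\int_0^\infty f(x_n)\,dt$ is bounded. In case 2, $\mathcal C_1x_n$ is
bounded in $L_2(\R_+)$. Then so is $\xi_n$, by stability of $A_c$, and so is
$\mathcal Bx_n$, by the boundary conditions. Hence
$\int_0^\infty f(x_n)\,dt$ is bounded in this case too. Lemma
\ref{lem:multiplier} gives $\norm u^2\approx0$.

Put $\eta:=\xi-B_c\mathcal C_1(Kw)$. Then $\eta$ is bounded,
$\xi-\eta=O(\norm u)$, and $\dot\eta=A_c\eta+O(\norm u+b)$ by
\eqref{eq:primitive}. The matrix $S=\int_0^\infty e^{tA_c^*}e^{tA_c}dt$
satisfies $A_c^*S+SA_c=-I$, so
\[
 0\approx\frac{d}{dt}\,\eta^*S\eta\approx-\abs\eta^2 .
\]
Thus $\norm u^2+\abs\xi^2\approx0$, and we conclude as in \eqref{eq:end}.
\end{proof}

\section{Example: Stabilization of the Schr\"odinger Equation}
\label{sec:example}

For $k>0$ and $\alpha\in\R$ consider
\[
 Ax=ix'',\qquad
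 D(A)=\{x\in H^2(0,1):\ x'(0)=-ikx(0),\ x'(1)=\alpha x(1)\}.
\]
For $\beta\in\R$ and $x\in D(A)$, integration by parts gives
\begin{equation}\label{eq:schroedinger}
 \ip{x}{(i\beta-A)x}
 =k\abs{x(0)}^2+i\bigl(\beta\norm x^2+\norm{x'}^2-\alpha\abs{x(1)}^2\bigr).
\end{equation}
In particular
$\Re\ip{Ax}{x}=-\frac{k}{1+k^2}\bigl(\abs{x(0)}^2+\abs{x'(0)}^2\bigr)$, so the
semigroup is exponentially stable by Proposition \ref{prop:oneend}.

Example 2.18 in the arXiv version of \cite{AJ} states the opposite for
$\alpha\ne0$, on the grounds that $\norm{(i\beta-A)^{-1}}\to\infty$ as
$\beta\to+\infty$. That this limit is incorrect can be seen independently of
our results. From $\abs{x(1)}^2\le\norm x^2+2\norm x\,\norm{x'}$ we get
$\alpha\abs{x(1)}^2\le\norm{x'}^2+(\abs\alpha+\alpha^2)\norm x^2$. The
imaginary part of \eqref{eq:schroedinger} then yields
\[
 \norm{(i\beta-A)^{-1}}\le\frac1{\beta-\abs\alpha-\alpha^2},
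 \qquad\beta>\abs\alpha+\alpha^2 .
\]
None of the stability theorems of \cite{AJ} depends on that example.

\begin{thebibliography}{99}

\bibitem{Thesis} B.~Augner, \emph{Stabilisation of Infinite-Dimensional
Port-Hamiltonian Systems via Dissipative Boundary Feedback}, PhD thesis,
Bergische Universit\"at Wuppertal, 2016.

\bibitem{Augner} B.~Augner, Well-posedness and stability of
infinite-dimensional linear port-Hamiltonian systems with nonlinear boundary
feedback, \emph{SIAM J. Control Optim.} 57 (2019), 1818--1844;
arXiv:1506.02921.

\bibitem{AJ} B.~Augner and B.~Jacob, Stability and stabilization of
infinite-dimensional linear port-Hamiltonian systems, \emph{Evol. Equ. Control
Theory} 3 (2014), 207--229; arXiv:1312.4307.

\bibitem{BLR} C.~Bardos, G.~Lebeau and J.~Rauch, Sharp sufficient conditions
for the observation, control, and stabilization of waves from the boundary,
\emph{SIAM J. Control Optim.} 30 (1992), 1024--1065.

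\bibitem{CDKP} G.~Chen, M.~C.~Delfour, A.~M.~Krall and G.~Payre, Modeling,
stabilization and control of serially connected beams, \emph{SIAM J. Control
Optim.} 25 (1987), 526--546.

\bibitem{DS} F.~Dell'Oro and D.~Seifert, A short elementary proof of the
Gearhart--Pr\"uss theorem for bounded semigroups, arXiv:2206.06078.

\bibitem{EJP} B.~Elghazi, B.~Jacob and C.~Prieur, Input-to-state stability of
second-order port-Hamiltonian systems under nonlinear dynamic boundary
feedback, arXiv:2609.39948.

\bibitem{EN} K.-J.~Engel and R.~Nagel, \emph{One-Parameter Semigroups for
Linear Evolution Equations}, Springer, New York, 2000.

\bibitem{HLP} G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya,
\emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{LZM} Y.~Le~Gorrec, H.~Zwart and B.~Maschke, Dirac structures and
boundary control systems associated with skew-symmetric differential
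operators, \emph{SIAM J. Control Optim.} 44 (2005), 1864--1892.

\bibitem{Villani} C.~Villani, Hypocoercivity, \emph{Mem. Amer. Math. Soc.} 202
(2009), no.~950.

\end{thebibliography}

\end{document}
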